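\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Maximizing models for tropical polar cones and monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an upper bound theorem for the polar of a tropical cone with $p$ generators in dimension $n$. It strengthens the bound inherited from McMullen's theorem. For every $p$ and all large $n$, it gives the exact maximal number of extreme inequalities of a given type, the role of cyclic polytopes being played by min-wise independent families of permutations and their roundings. The same families maximize all the Betti numbers of a monomial ideal with $d+p$ generators in $d\geq p3^{p-1}$ variables, which solves the Upper Bound Problem of Bayer, Peeva and Sturmfels in this range. For the whole polar, we show that the maximal number of extreme rays is asymptotic to $\kappa_p\,n\,(n/p)^p e^{(e-1)p^2/n}$ whenever $2\leq p=o(n^{2/3})$, where $\kappa_p$ is an explicit rational number tending to $e-2$. An explicit star-shaped cone achieves this value.
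\end{abstract}
\maketitle

\section{Introduction}

By McMullen's upper bound theorem~\cite{McM70}, a $d$-polytope with $N$ vertices has at most as many facets as the cyclic polytope. We denote this number of facets by $U(N,d)$. It measures the worst-case cost of passing from generators to inequalities.

The same conversion is a basic operation in tropical convexity~\cite{AGG13}, and Allamigeon, Gaubert and Katz~\cite{AGK11a} proved that McMullen's bound remains valid there. In~\cite{AGK11b}, they studied the polar of a tropical cone with $p$ generators in dimension $n$. Apart from $2n$ trivial rays, its extreme rays are inequalities $x_i\leq\max_{j\neq i}(z_j+x_j)$, said to be of type $i$, which are weighted versions of minimal hypergraph transversals. They found that the tropical cyclic cone is far from extremal: its polar has $O(pn^3)$ extreme rays, whereas a block construction has at least $((n-1)/p)^p$. They asked for the maximizing model~\cite[Remark~1]{AGK11b}.

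Set $d=n-1$. We write $M(p,n)$ for the maximal number of extreme rays of the polar, and $c(p,d)$ for the maximal number of those of a given type. The second quantity has an independent history. It counts the primitive sets of Scarf~\cite{Sca73}, the irreducible components of monomial ideals~\cite{Agn97}, the local upper bounds of multicriteria optimization~\cite{JL20}, and the generators of Pareto record regions~\cite{FN19}. Bayer, Peeva and Sturmfels~\cite[\S6]{BPS98} posed the more general \emph{Upper Bound Problem}: find the largest Betti numbers of a monomial ideal with given numbers of generators and variables. They bounded these by the face numbers of cyclic polytopes, and in particular $c(p,d)\leq U(p+d,d)-1$.

Work on the sharpness of this bound has mostly concerned a fixed dimension. Agnarsson~\cite{Agn97} showed that it is attained for $d\leq3$, and that for $d=4$ it is attained only when $p\leq 8$. Agnarsson, Felsner and Trotter~\cite{AFT99} found the asymptotics for $d=4$, and Ho\c{s}ten and Morris~\cite{HM99} determined when every pair of generators can give a minimal syzygy. For fixed $d$, the order of magnitude $p^{\floor{d/2}}$ is correct~\cite{KRSV08,JL20}. We know of no published extremal family for general $p$ in high dimension.

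In this paper, we find the maximizing models when the dimension is large compared to the number of generators.

First, we express the number of extreme inequalities of a given type as a sum of products indexed by sets of generators (Theorem~\ref{th-formula} below). This gives, for all $p$ and $d$,
\begin{equation}\label{e-T}
c(p,d)\leq T(p,d):=\sum_{0\leq m\leq d/2}\binom pm\,\pi(d-m,m)\enspace,
\end{equation}
where $\pi(s,m)$ is the largest product of $m$ positive integers with sum $s$, and $\pi(s,0):=1$. We prove that equality holds for all $d\geq p3^{p-1}$ and characterize the generic maximizers (Theorem~\ref{th-ubt}). They are the min-wise independent families of permutations of Broder, Charikar, Frieze and Mitzenmacher~\cite{BCFM00}, up to rounding. An exponential threshold for equality is unavoidable (Proposition~\ref{prop-necessary}).

Next, we extend~\eqref{e-T} to all the Betti numbers of monomial ideals with $d+p$ generators in $d$ variables, and show that one ideal attains all the bounds at once (Theorem~\ref{th-betti}). For each $p$, this solves the Upper Bound Problem for all but finitely many $d$.

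Finally, we turn to the whole polar. The $n$ types cannot all be extremal at the same time, and we compute the resulting loss. Theorem~\ref{th-polar} states that, for $2\leq p=o(n^{2/3})$,
\begin{equation}\label{e-main}
M(p,n)\sim\kappa_p\,n\Big(\frac np\Big)^p e^{(e-1)p^2/n}\enspace,\qquad
\kappa_p:=\frac{p^p-2(p-1)^p}{(p+1)(p-1)^{p-1}}\enspace.
\end{equation}
Here $\kappa_2=2/3$, $\kappa_3=11/16$, and $\kappa_p\to e-2$. The value~\eqref{e-main} is achieved by an explicit matrix whose columns form a star with $p$ arms. This answers the question of Allamigeon, Gaubert and Katz asymptotically in this range. Our upper bounds hold for all $p$ and $n$, but we do not determine the maximum when $p$ is comparable to $n$ or larger.

\section{Counting the extreme rays of the polar}\label{sec-count}

We set $\Rmax:=\R\cup\{-\infty\}$ and $[p]:=\{1,\dots,p\}$. Sums and products have their ordinary meaning. Let $G$ be a $p\times n$ matrix over $\Rmax$, with $n=d+1\geq2$, in which no column is identically $-\infty$. The polar of the tropical cone generated by the rows of $G$ consists of the pairs $(u,v)\in(\Rmax^n)^2$ such that $\max_j(u_j+G_{aj})\leq\max_j(v_j+G_{aj})$ for all $a\in[p]$.

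By~\cite[Theorem~4]{AGK11b}, the extreme rays of the polar are given by the $2n$ trivial inequalities and, for each $i\in[n]$, by the minimal elements of
\[
\cZ_i(G):=\Big\{z\in\Rmax^{[n]\setminus\{i\}}\ \Big|\ \max_{j\neq i}(z_j+G_{aj})\geq G_{ai}\text{ for all }a\in[p]\Big\}\enspace.
\]
These minimal elements are finite in number, and every element of $\cZ_i(G)$ lies above one of them. We denote their number by $N_i(G)$, so that
\[
c(p,d)=\max_G N_n(G)\enspace,\qquad M(p,n)=2n+\max_G\sum_{i\in[n]}N_i(G)\enspace.
\]
A vector $z\in\cZ_i(G)$ is minimal exactly when none of its entries can be decreased. This means that for each finite entry $z_j$ there is a row $a$ with $G_{ai}$ finite and
\begin{equation}\label{e-private}
z_j+G_{aj}=G_{ai}\enspace,\qquad z_l+G_{al}<G_{ai}\quad\text{for all }l\neq i,j\enspace.
\end{equation}

We call $G$ \emph{generic} if its entries are finite and, for all $i\neq j$, the $p$ numbers $G_{aj}-G_{ai}$ are distinct. The following reduction is analogous to the deformation of exponents in~\cite[\S5]{BPS98}.

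\begin{lemma}\label{lem-generic}
For every $G$, there is a generic matrix $G'$ of the same size such that $N_i(G')\geq N_i(G)$ for all $i$.
\end{lemma}

\begin{proof}
A row which is identically $-\infty$ can be replaced by a copy of another row, so we assume that every row has a finite entry. Let $K$ be large and $\varepsilon>0$ small. Replace the infinite entries by $-2K$, and move all entries by less than $\varepsilon$ to get a generic matrix $G'$.

Let $z$ be minimal in $\cZ_i(G)$, and set $\hat z_j:=\max(z_j,-K)+2\varepsilon$. Then $\hat z\in\cZ_i(G')$. This is clear for the rows in which $G_{ai}$ is finite. Any other row has a finite entry $G_{aj}$ with $j\neq i$, and $-K+G_{aj}\geq-2K$.

Choose a minimal element $z'\leq\hat z$ of $\cZ_i(G')$. If $z_j$ is finite, the strict inequalities in~\eqref{e-private} still hold for $\hat z$ and $G'$, which forces $|z'_j-z_j|\leq2\varepsilon$. Otherwise, $z'_j\leq-K+2\varepsilon$. Hence, the map $z\mapsto z'$ is injective.
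\end{proof}

Fix a generic matrix $G$ and a type $i$. Each of the $d$ columns $j\neq i$ defines a linear order on the rows:
\[
a\prec_j b\iff G_{aj}-G_{ai}>G_{bj}-G_{bi}\enspace.
\]
Every family of $d$ linear orders arises in this way, as is seen by taking a zero $i$th column. We say that a row $a\in R\subseteq[p]$ \emph{wins} column $j$ in $R$ if it is the first element of $R$ for $\prec_j$. We denote by $w_a(R)$ the number of columns that $a$ wins in $R$. Thus, $\sum_{a\in R}w_a(R)=d$ for every non-empty $R$.

\begin{definition}
A set $F\subseteq[p]$ is a \emph{core} (of type $i$) if $w_a(F)\geq2$ for all $a\in F$, and $w_b(F\cup\{b\})\geq1$ for all $b\notin F$.
\end{definition}

The empty set is a core, and a core has at most $d/2$ elements.

\begin{lemma}\label{lem-cancel}
Let $g$ be a map from the nonnegative integers to a commutative ring, with $g(0)=-1$ and $g(1)=0$. Then,
\[
\sum_{R\subseteq[p]}\ \prod_{a\in R}g(w_a(R))=\sum_{F\text{ core}}\ \prod_{a\in F}g(w_a(F))\enspace.
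\]
\end{lemma}

\begin{proof}
The empty set contributes $1$ to both sides. Group the non-empty sets $R$ according to the set $F$ of rows which win some column in $R$. The group of $F$ consists of the sets $F\cup Y$, where $Y$ is any subset of $D:=\{b\notin F\mid w_b(F\cup\{b\})=0\}$. For these sets, $w_a(F\cup Y)=w_a(F)$ for all $a\in F$. So the group contributes
\[
\prod_{a\in F}g(w_a(F))\sum_{Y\subseteq D}(-1)^{|Y|}\enspace.
\]
This vanishes if $D\neq\emptyset$, or if $w_a(F)=1$ for some $a\in F$. The remaining sets $F$ are the non-empty cores.
\end{proof}

\begin{theorem}\label{th-formula}
If $G$ is generic, then
\[
N_i(G)=\sum_{F\text{ core}}\ \prod_{a\in F}\big(w_a(F)-1\big)\enspace.
\]
\end{theorem}

\begin{proof}
Let $z$ be minimal. By genericity, each finite entry $z_j$ determines a unique row $a$ satisfying~\eqref{e-private}, and different entries determine different rows. Let $X$ be the set of these rows, and let $\phi(a)$ be the column associated with $a\in X$. The equalities in~\eqref{e-private} recover $z$ from $(X,\phi)$. The strict inequalities say that
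\begin{equation}\label{e-pair}
\text{every $a\in X$ wins column $\phi(a)$ in $X$.}
\end{equation}
Conversely, take a pair $(X,\phi)$ satisfying~\eqref{e-pair}, and let $D(X,\phi)$ be the set of rows $b\notin X$ such that $a\prec_{\phi(a)}b$ for all $a\in X$. These are exactly the rows whose inequality is violated by the vector $z$ associated with $(X,\phi)$. So $z$ is a minimal element of $\cZ_i(G)$ if, and only if, $D(X,\phi)=\emptyset$. Therefore,
\[
N_i(G)=\sum_{(X,\phi)}\ \sum_{Y\subseteq D(X,\phi)}(-1)^{|Y|}\enspace.
\]
Set $R:=X\cup Y$. Condition~\eqref{e-pair} and the inclusion $Y\subseteq D(X,\phi)$ together mean that every $a\in X$ wins $\phi(a)$ in $R$. Hence,
\[
N_i(G)=\sum_{R\subseteq[p]}\sum_{X\subseteq R}(-1)^{|R\setminus X|}\prod_{a\in X}w_a(R)
=\sum_{R\subseteq[p]}\ \prod_{a\in R}\big(w_a(R)-1\big)\enspace,
\]
and we conclude by Lemma~\ref{lem-cancel}.
\end{proof}

\begin{example}\label{ex-cyclic}
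The tropical cyclic cone is given by $G_{aj}=(j-1)t_a$, with $t_1<\dots<t_p$. Let $1<i<n$. In any set of rows, the first row wins the columns $j<i$ and the last one wins the columns $j>i$. Only the empty set, the singletons and the pairs of consecutive rows can be cores, and we get
\[
N_i(G)=1+p(n-2)+(p-1)(i-2)(n-i-1)=n-1+(p-1)(i-1)(n-i)\enspace.
\]
This is the value obtained with lattice paths in~\cite{AGK11b}.
\end{example}

\section{An upper bound theorem and min-wise independent permutations}\label{sec-ubt}

The sum in Theorem~\ref{th-formula} is large when every set of rows shares the columns evenly.

\begin{definition}
A family of $d$ linear orders on $[p]$ is \emph{equitable} if $|w_a(R)-d/|R||<1$ for all $a\in R\subseteq[p]$.
\end{definition}

When $\lcm(1,\dots,p)$ divides $d$, this says that all the elements of $R$ come first equally often, which is the definition of a min-wise independent family~\cite{BCFM00}. Such families of size $\lcm(1,\dots,p)$ were constructed by Takei, Itoh and Shinozaki~\cite{TIS00}. To handle arbitrary $d$, we use an integral form of Falmagne's theorem on random utility models~\cite{Fal78}, following the network flow proof of Fiorini~\cite{Fio04}.

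\begin{proposition}\label{prop-exist}
An equitable family of $d$ linear orders on $[p]$ exists if $d\geq p3^{p-1}$, and also if $\lcm(1,\dots,p)$ divides $d$.
\end{proposition}

\begin{proof}
For every non-empty $R$, choose integers $v_a(R)$, $a\in R$, with sum $d$ and such that $|v_a(R)-d/|R||<1$. Consider the digraph whose nodes are the subsets of $[p]$, with an arc from $R$ to $R\setminus\{a\}$ for each $a\in R$. Give this arc the integer weight
\[
f_a(R):=\sum_{S\supseteq R}(-1)^{|S\setminus R|}v_a(S)\enspace.
\]
By M\"obius inversion, $v_a(R)=\sum_{S\supseteq R}f_a(S)$.

We first check that the weights are nonnegative. Let $m:=|R|$. If each $v_a(S)$ is replaced by $d/|S|$, the weight becomes
\[
d\sum_{l=0}^{p-m}\binom{p-m}{l}\frac{(-1)^l}{m+l}=d\int_0^1x^{m-1}(1-x)^{p-m}\,dx=\frac{d}{m\binom pm}\enspace.
\]
The error made is zero if $\lcm(1,\dots,p)$ divides $d$, and it is less than $2^{p-m}$ in any case. Since $\sum_m m\binom pm2^{p-m}=p3^{p-1}$, both hypotheses give $f_a(R)\geq0$.

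Next, for every non-empty $R$,
\[
\sum_{a\in R}f_a(R)=\sum_{S\supseteq R}(-1)^{|S\setminus R|}\Big(d-\sum_{b\in S\setminus R}v_b(S)\Big)
=d\,\ind_{R=[p]}+\sum_{b\notin R}f_b(R\cup\{b\})\enspace.
\]
So $f$ is an integral flow of value $d$ from $[p]$ to $\emptyset$, and it decomposes into $d$ paths. Each path defines a linear order, namely the order in which it deletes the elements. A row $a$ is first in $R$ for this order if, and only if, the path uses an arc from $S$ to $S\setminus\{a\}$ with $S\supseteq R$. Thus, $w_a(R)=\sum_{S\supseteq R}f_a(S)=v_a(R)$.
\end{proof}

\begin{theorem}[Upper bound theorem for a single type]\label{th-ubt}
For all $p,d\geq1$, we have $c(p,d)\leq T(p,d)$. If $d\geq2p$, a generic matrix $G$ satisfies $N_i(G)=T(p,d)$ if, and only if, the orders $\prec_j$, $j\neq i$, form an equitable family. In particular,
\[
c(p,d)=T(p,d)\qquad\text{for all }d\geq p3^{p-1}\enspace.
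\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-generic}, it suffices to consider generic matrices. For a core $F$ of size $m\geq1$, the numbers $w_a(F)-1$ are positive integers with sum $d-m$. Their product is at most $\pi(d-m,m)$, with equality exactly when any two of them differ by at most $1$. So Theorem~\ref{th-formula} gives $N_i(G)\leq T(p,d)$, and equality holds if, and only if,
\begin{equation}\label{e-equality}
\text{every $R$ with $|R|\leq d/2$ is a core, and $|w_a(R)-d/|R||<1$ for all $a\in R$.}
\end{equation}
If $d\geq2p$, this implies that the family is equitable. Conversely, in an equitable family with $d\geq2p$, all the numbers $w_a(R)$ are at least $2$, so every set is a core. The last assertion follows from Proposition~\ref{prop-exist}, the case $p=d=1$ being trivial.
\end{proof}

\begin{example}
For $p=4$ and $d=12$, we obtain
\[
c(4,12)=1+4\cdot11+6\cdot5^2+4\cdot3^3+2^4=319\enspace.
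\]
The cyclic cone has at most $120$ extreme inequalities of each type, and McMullen's bound is $U(16,12)-1=335$.
\end{example}

\begin{remark}
We have $U(p+d,d)=\binom{p+\floor{d/2}}{p}+\binom{p+\ceil{d/2}-1}{p}$. Setting $U(m,0):=1$, Vandermonde's identity gives
\[
U(p+d,d)-1=1+\sum_{1\leq m\leq d/2}\binom pm\,U(d-m,d-2m)\enspace.
\]
Now, $\pi(d-m,m)$ is the number of vertices of a product of $m$ simplices which has dimension $d-2m$ and at most $d-m$ facets. So~\eqref{e-T} improves on McMullen's bound term by term, replacing duals of cyclic polytopes by products of simplices. For fixed $p$, the ratio $T(p,d)/U(p+d,d)$ tends to $2^{p-1}p!/p^p$.
\end{remark}

We next show that the threshold $p3^{p-1}$ is optimal up to the base of the exponential. The proof is a rank argument of the kind surveyed in~\cite{Alo09}. Related arguments bound the size of exactly min-wise independent families~\cite{MS03}.

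\begin{proposition}\label{prop-necessary}
There is an absolute constant $C$ such that, if $d>576$ and $c(p,d)=T(p,d)$, then $p\leq C\log d$.
\end{proposition}

\begin{proof}
Take a generic maximizer, which satisfies~\eqref{e-equality}. Let $k\geq1$ be the largest integer such that $4\cdot144^k<d$, and let $r:=\floor{(p-1)/2}$. We may assume that $r\geq k$. Choose distinct rows $a,b_1,b'_1,\dots,b_r,b'_r$. For a $k$-subset $I$ of $[r]$ and a linear order $\prec$, set
\[
\chi_I(\prec):=\prod_{l\in I}\big(\ind_{a\prec b_l}-\ind_{a\prec b'_l}\big)\enspace.
\]
For a uniformly random order, we have $\E\chi_I\chi_J=0$ if $I\neq J$, as is seen by exchanging $b_l$ and $b'_l$ for some $l$ lying in only one of $I$ and $J$. Moreover, by Jensen's inequality,
\[
\theta:=\E\chi_I^2=\int_0^1\big(2x(1-x)\big)^k\,dx\geq3^{-k}\enspace.
\]

The matrix $\Gamma_{IJ}:=\sum_j\chi_I(\prec_j)\chi_J(\prec_j)$ has rank at most $d$. Each of its entries is a sum of $4^k$ terms $\pm w_a(R)$ with $|R|\leq2k+1\leq d/2$. Replacing every $w_a(R)$ by $d/|R|$ turns this entry into $d\,\E\chi_I\chi_J$. By~\eqref{e-equality}, we get $\Gamma=d\theta\,\mathrm{Id}+H$, where $H$ is symmetric with entries at most $4^k$ in absolute value.

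Suppose that $\binom rk\geq2d$. Then a principal submatrix of $H$ of order $2d$ has the eigenvalue $-d\theta$ with multiplicity at least $d$. Its squared Frobenius norm is therefore at least $d^3\theta^2$, and it is at most $4d^2\,16^k$. This gives $d\leq4\cdot144^k$, a contradiction. Hence, $(r/k)^k\leq\binom rk<2d\leq8\cdot144^{k+1}$, so that $r=O(k)=O(\log d)$.
\end{proof}

We now apply the same method to the Upper Bound Problem. Let $\K$ be a field and $I$ a monomial ideal of $\K[x]=\K[x_1,\dots,x_d]$. Its \emph{Scarf complex} consists of the sets of minimal generators whose least common multiple is shared by no other set. Equivalently, a set is a face if each of its members is needed in its least common multiple, and no other generator divides this multiple.

We use the following result of Bayer, Peeva and Sturmfels~\cite[Corollaries~3.3 and~6.2]{BPS98}. Call $I$ generic if no variable has the same nonzero exponent in two minimal generators. For such an ideal, the Betti number $\beta_\ell(\K[x]/I)$ is the number of faces of cardinality $\ell$ of the Scarf complex. Moreover, among the monomial ideals with $d+p$ minimal generators, each $\beta_\ell$ is maximized by a generic ideal containing a power of every variable.

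Set $g_s(t):=(1+t)^s-t^s$.

\begin{theorem}[Upper bound theorem for monomial ideals]\label{th-betti}
Let $p\geq1$ and $d\geq2$, and let $I\subseteq\K[x_1,\dots,x_d]$ be a monomial ideal with $d+p$ minimal generators. Then, coefficientwise,
\[
\sum_\ell\beta_\ell(\K[x]/I)\,t^\ell\leq(1+t)^d+\sum_{1\leq m\leq d/2}\binom pm(t+t^2)^m\prod_{l=0}^{m-1}g_{\floor{(d+l)/m}-1}(t)\enspace.
\]
If $d\geq p3^{p-1}$, there is an ideal for which equality holds for all $\ell$.
\end{theorem}

\begin{proof}
It suffices to bound the face numbers of the Scarf complex of a generic ideal generated by $d$ pure powers and $p$ other monomials, which we index by $[p]$. Being a face is expressed by strict inequalities between exponents, so no face is lost when ties are broken. We may thus assume that the exponents of $x_j$ in the $p$ monomials are positive, distinct, and smaller than the exponent of the pure power. Let $\prec_j$ sort $[p]$ by decreasing exponent of $x_j$.

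A set of generators is described by a set $X\subseteq[p]$ and a set $J\subseteq[d]$ of pure powers. Let $D(X,J)$ be the set of those $b\notin X$ which win no column outside $J$ in $X\cup\{b\}$. Then $(X,J)$ is a face if, and only if, every $a\in X$ wins a column outside $J$ in $X$, and $D(X,J)=\emptyset$.

As in the proof of Theorem~\ref{th-formula}, we replace the last condition by a signed sum over $Y\subseteq D(X,J)$, and we set $R:=X\cup Y$. Every pair $(R,J)$ arises exactly once, $X$ being the set of rows which win a column outside $J$ in $R$. So the generating polynomial of the faces is
\[
\sum_{R\subseteq[p]}\ \sum_{J\subseteq[d]}(-1)^{|R\setminus X|}\,t^{|X|+|J|}\enspace.
\]
The set $R=\emptyset$ contributes $(1+t)^d$. For $R\neq\emptyset$, the inner sum factors over the rows $a\in R$, by choosing which of the $w=w_a(R)$ columns won by $a$ belong to $J$. The factor is
\[
t\big((1+t)^w-t^w\big)-t^w\enspace.
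\]
It equals $-1$ for $w=0$, it vanishes for $w=1$, and it equals $(t+t^2)g_{w-1}(t)$ for $w\geq2$. By Lemma~\ref{lem-cancel}, the generating polynomial is
\begin{equation}\label{e-faces}
(1+t)^d+\sum_{F\neq\emptyset\text{ core}}(t+t^2)^{|F|}\prod_{a\in F}g_{w_a(F)-1}(t)\enspace.
\end{equation}

The polynomials $g_s$ have nonnegative coefficients, and for $1\leq r\leq s-2$ a direct expansion gives
\[
g_{r+1}g_{s-1}-g_rg_s=(t+t^2)^r g_{s-r-1}\enspace.
\]
Hence, the term of a core of size $m$ is coefficientwise largest when the numbers $w_a(F)$ differ by at most $1$, that is, when they are the numbers $\floor{(d+l)/m}$ for $0\leq l<m$. This proves the inequality.

If $d\geq p3^{p-1}$, choose exponents which induce an equitable family of orders. Since $d\geq2p$, every subset of $[p]$ is a core. In particular, all the $d+p$ generators are minimal, and~\eqref{e-faces} is the claimed bound.
\end{proof}

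\section{A maximizing model for the whole polar}\label{sec-polar}

Theorem~\ref{th-ubt} gives $M(p,n)\leq2n+nT(p,n-1)$. To approach this bound, almost every column of $G$ would have to see the other columns evenly shared among the rows. The next lemma shows that this is impossible. We write $w_a^i(R)$ for the number $w_a(R)$ associated with the type $i$.

\begin{lemma}\label{lem-arms}
Let $G$ be generic, and let $R$ be a set of $m\geq2$ rows. The columns can be partitioned into lists $C_a$, $a\in R$, each of length at most $\ceil{n/m}$, such that $w_a^i(R)\leq h$ whenever column $i$ has $h$ predecessors in $C_a$.
\end{lemma}

\begin{proof}
Among the partitions into classes of size at most $\ceil{n/m}$, choose one which maximizes $\sum_{a\in R}\sum_{j\in C_a}G_{aj}$. Let $i\in C_a$, and suppose that $a$ wins column $j$ in $R$ for the type $i$. Then,
\begin{equation}\label{e-swap}
G_{aj}-G_{bj}>G_{ai}-G_{bi}\qquad\text{for all }b\in R\setminus\{a\}\enspace.
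\end{equation}
If $j$ were in $C_b$ with $b\neq a$, exchanging $i$ and $j$ would increase the sum. So $j\in C_a$. Now fix $b\in R\setminus\{a\}$, and sort $C_a$ by decreasing values of $G_{aj}-G_{bj}$. By~\eqref{e-swap}, column $j$ precedes column $i$.
\end{proof}

For $m\geq2$, the largest product of $m$ nonnegative numbers with mean $1$, one of which is $x$, is
\[
\varphi_m(x):=x\Big(\frac{m-x}{m-1}\Big)^{m-1}\enspace.
\]
On $[0,1]$, this function increases from $0$ to $1$, with derivative at most $e$, and it converges uniformly to $xe^{1-x}$ as $m\to\infty$. Its integral over $[0,1]$ is the number $\kappa_m$ of~\eqref{e-main}. We set $\kappa_0=\kappa_1:=1$. We also set $y_m:=(d-m)/m$, with the convention $y_0^0:=1$.

\begin{proposition}\label{prop-upper}
For all $p\geq1$ and $n=d+1\geq2$,
\[
M(p,n)\leq2n+\sum_{0\leq m\leq d/2}\binom pm(\kappa_mn+m)\,y_m^m\enspace.
\]
\end{proposition}

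\begin{proof}
We may assume that $G$ is generic. Sum the formula of Theorem~\ref{th-formula} over all types, and consider the total contribution of a set $R$ of $m\leq d/2$ rows. For $m\leq1$, it is at most $ny_m^m$.

For $m\geq2$, take the lists of Lemma~\ref{lem-arms}. Suppose that $i$ has $h$ predecessors in $C_a$, and that $R$ is a core of type $i$. Then $2\leq w_a^i(R)\leq h\leq d/m=y_m+1$. The numbers $w_b^i(R)-1$, $b\in R$, have mean $y_m$, so their product is at most $y_m^m\,\varphi_m((h-1)/y_m)$. Since $\varphi_m$ is increasing, each list contributes at most
\[
y_m^m\sum_{1\leq l\leq y_m}\varphi_m(l/y_m)\leq y_m^m(\kappa_my_m+1)\enspace.
\]
There are $m$ lists, and $my_m\leq n$.
\end{proof}

The next construction makes Lemma~\ref{lem-arms} tight for the full set of rows, while the rows other than $a$ share the remaining columns almost evenly.

\begin{definition}[Star matrix]
Let $2\leq p\leq n$. Index the rows by the integers modulo $p$, and the columns by $j\in\{0,\dots,n-1\}$. The \emph{arm}, the \emph{depth} and the \emph{second row} of column $j$ are
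\[
\alpha(j):=j\bmod p\enspace,\qquad h(j):=\floor{j/p}\enspace,\qquad
\gamma(j):=\alpha(j)+1+\big(h(j)\bmod(p-1)\big)\enspace.
\]
Note that $\gamma(j)\neq\alpha(j)$. A \emph{star matrix} is a generic matrix obtained by moving by less than $1/4$ the entries of
\[
G_{aj}=\begin{cases}2n(n-h(j))&\text{if }a=\alpha(j)\enspace,\\ h(j)+1&\text{if }a=\gamma(j)\enspace,\\ 0&\text{otherwise.}\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem-star}
Consider a star matrix, a type $i$ with arm $a=\alpha(i)$, and a set $R\ni a$ of at least two rows. Let $j\neq i$.
\begin{enumerate}
\item[(i)] If $\alpha(j)\in R\setminus\{a\}$, then $\alpha(j)$ wins $j$ in $R$.
\item[(ii)] Row $a$ wins $j$ in $R$ if, and only if, $\alpha(j)=a$ and $h(j)<h(i)$.
\item[(iii)] Assume that $\gamma(j)\in R\setminus\{a\}$. Then $\gamma(j)$ wins $j$ in $R$ if $\alpha(j)=a$ and $h(j)>h(i)$, and also if $\alpha(j)\notin R$ and $\gamma(j)\neq\gamma(i)$.
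\end{enumerate}
\end{lemma}

\begin{proof}
The winner is the row $b\in R$ with the largest score $G_{bj}-G_{bi}$. Strict comparisons of scores in the unperturbed integer matrix survive the perturbation, so we work with this matrix. Its entries $G_{\alpha(j)j}$ are at least $n(n+1)$, and its other entries lie in $[0,n]$. Thus, every row $b\neq\alpha(j)$ has score at most $n$, and every row $b\neq a$ has score at least $-n$.

In~(i), the score of $\alpha(j)$ is at least $n^2$. In~(ii), the score of $a$ is at least $2n$ if $\alpha(j)=a$ and $h(j)<h(i)$, and it is at most $-2n$ otherwise. In both cases of~(iii), the score of $\gamma(j)$ is at least $1$, and the other rows of $R$ have nonpositive scores.
\end{proof}

To compare the star with Proposition~\ref{prop-upper}, we need to know which terms of the sum matter. Set
\[
\lambda:=\frac{p^2}{d}\enspace,\qquad A:=\Big(\frac dp\Big)^pe^{(e-1)\lambda}\enspace,\qquad
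\tau_s:=\binom ps\,y_{p-s}^{p-s}\quad(0\leq s\leq p)\enspace,
\]
and let $P_\mu(s):=e^{-\mu}\mu^s/s!$ denote the Poisson distribution.

\begin{lemma}\label{lem-weights}
Assume that $d\geq6p$, and let $\mu:=\lambda e^{1+2p/d}$. Then, with absolute implied constants,
\begin{align*}
\tau_s&\leq A\,P_\mu(s)\exp\big(O(p^3/d^2)\big)&&\text{for }0\leq s\leq p\enspace,\\
\tau_s&=A\,P_{e\lambda}(s)\exp\big(O(s^2/p+p^3/d^2)\big)&&\text{for }0\leq s\leq p/2\enspace.
\end{align*}
\end{lemma}

\begin{proof}
With $m=p-s$, and powers with exponent $0$ read as $1$, we have
\[
\tau_s=\Big(\frac dp\Big)^{p-s}\binom ps\Big(1+\frac sm\Big)^m\Big(1-\frac md\Big)^m\enspace.
\]
The last three factors are at most $p^s/s!$, $e^s$ and $e^{-\lambda+2ps/d}$. So $\tau_s\leq A\,e^{\mu-e\lambda}P_\mu(s)$, and $\mu-e\lambda=O(p^3/d^2)$. For $s\leq p/2$, these three factors are equal to $p^s/s!$, $e^s$ and $e^{-\lambda}$, up to factors $\exp(O(s^2/p+ps/d+p^3/d^2))$. Finally, $2ps/d\leq s^2/p+p^3/d^2$.
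\end{proof}

\begin{theorem}[Maximizing model for the polar]\label{th-polar}
Let $n\to\infty$, with $2\leq p=o(n^{2/3})$. Then,
\[
c(p,n-1)\sim T(p,n-1)\sim\Big(\frac np\Big)^pe^{(e-1)p^2/n}
\qquad\text{and}\qquad M(p,n)\sim\kappa_p\,n\,T(p,n-1)\enspace.
\]
Both maxima are asymptotically attained by star matrices.
\end{theorem}

\begin{proof}
We have $A\sim(n/p)^pe^{(e-1)p^2/n}$, and $A\to\infty$. Let $q:=\floor{n/p}$ and $L:=(d^2/p^3)^{1/4}$. Then $q\to\infty$, $L\to\infty$ and $p=o(q^2)$. Call an integer $s\geq0$ \emph{typical} if $s\leq L\lambda$. Uniformly over typical $s$,
\begin{equation}\label{e-typical}
s/p\leq s^2/p=o(1)\enspace,\qquad s/q=o(1)\enspace.
\end{equation}
By Lemma~\ref{lem-weights} and Markov's inequality for the Poisson distribution,
\begin{equation}\label{e-mass}
\sum_{s\text{ typical}}\tau_s=(1+o(1))A\enspace,\qquad\sum_{s\text{ not typical}}\tau_s=o(A)\enspace.
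\end{equation}
By~\eqref{e-typical}, a nonzero $s$ can be typical only when $p$ is large. Hence, for $m=p-s$ with $s$ typical, we have $m\geq2$, $\varphi_m=\varphi_p+o(1)$ uniformly on $[0,1]$, and $\kappa_m=\kappa_p+o(1)$. Note that $\kappa_p\geq1/2$, since $\varphi_p(x)\geq x$.

\emph{Upper bounds.} Since $\pi(d-m,m)\leq y_m^m$, we get $c(p,d)\leq T(p,d)\leq(1+o(1))A$ from~\eqref{e-mass}. Similarly, Proposition~\ref{prop-upper} gives $M(p,n)\leq(\kappa_p+o(1))nA$.

\emph{Lower bounds.} Let $G$ be a star matrix. We claim that, uniformly in $i$,
\begin{equation}\label{e-claim}
N_i(G)\geq\big(\varphi_p(h(i)/q)-o(1)\big)A\enspace.
\end{equation}
This implies the theorem. Indeed, a column of depth $q-1$ gives $c(p,d)\geq(1-o(1))A$. Moreover, each depth $0,\dots,q-1$ occurs $p$ times, and $pq\sim n$, so that summing~\eqref{e-claim} gives $\sum_iN_i(G)\geq(\kappa_p-o(1))nA$.

To prove the claim, let $a:=\alpha(i)$ and $h:=h(i)$. We may assume that $h\geq2$, since otherwise $\varphi_p(h/q)=o(1)$. Fix a typical $s$. Let $S$ be a uniformly random set of $s$ rows different from $a$, and let $R$ be its complement, of size $m=p-s$. By Lemma~\ref{lem-star}, we have $w_a^i(R)=h$, and every row $b\neq a$ wins at least $q$ columns in $R\cup\{b\}$. So $R$ is a core of type $i$.

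A row $b\in R\setminus\{a\}$ wins the columns of its own arm. It also wins the columns of arm $a$ which have depth greater than $h$ and second row $b$. Each of these two counts varies by at most $1$ with $b$. Let $u_b$ be the number of further columns that $b$ wins in $R$. We show that these numbers are usually small.

Let $u'_b$ be the number of columns $j$ with $\alpha(j)\in S$ and $\gamma(j)=b$. Let $Q$ be the number of columns $j$ such that
\[
\big(\alpha(j)\in S\cup\{a\}\text{ and }\gamma(j)\in S\big)\quad\text{or}\quad
\big(\alpha(j)\in S\text{ and }\gamma(j)\in\{a,\gamma(i)\}\big)\enspace.
\]
By Lemma~\ref{lem-star}, a column counted by $u_b$ is counted by $u'_b$ or by $Q$. Since each column has only one winner,
\[
\sum_bu_b^2\leq2\sum_b(u'_b)^2+2Q^2\enspace.
\]
A given row lies in $S$ with probability at most $\sigma:=s/(p-1)$, and two given rows both lie in $S$ with probability at most $\sigma^2$. At most $q+1$ columns have a given second row, because there is at most one of each depth. At most $\ceil{(q+1)/(p-1)}$ of them lie on a given arm. Counting pairs of columns with the same second row, and using $n\leq p(q+1)$ and~\eqref{e-typical}, we get
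\begin{align*}
\E\sum_b(u'_b)^2&\leq n\Big(\Big\lceil\frac{q+1}{p-1}\Big\rceil\sigma+(q+1)\sigma^2\Big)
=O\Big(q^2\Big(\frac sp+\frac sq+\frac{s^2}p\Big)\Big)=o(q^2)\enspace,\\
\E Q&\leq n\sigma^2+3(q+1)\sigma=O\Big(q\,\frac{s^2+s}{p}\Big)=o(q)\enspace.
\end{align*}
By Markov's inequality, $\sum_bu_b^2=o(q^2)$ for all but a proportion $o(1)$ of the sets $S$.

Fix such a set. The numbers $x_b:=w_b^i(R)-1$, for $b\in R\setminus\{a\}$, are at least $q-1$. Their mean is $\bar x=(my_m-(h-1))/(m-1)$, and
\[
\sum_b(x_b-\bar x)^2\leq\sum_b(2+u_b)^2\leq8p+2\sum_bu_b^2=o(q^2)\enspace.
\]
Taylor's formula gives
\begin{equation}\label{e-taylor}
\sum_b\log x_b\geq\sum_b\log\bar x-\frac{\sum_b(x_b-\bar x)^2}{2(\min_bx_b)^2}\enspace.
\end{equation}
So the contribution of $R$ to the sum of Theorem~\ref{th-formula} is at least
\[
(1-o(1))(h-1)\,\bar x^{m-1}=(1-o(1))\,y_m^m\,\varphi_m\Big(\frac{h-1}{y_m}\Big)
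\geq y_m^m\big(\varphi_p(h/q)-o(1)\big)\enspace,
\]
where we used $y_m\sim q$. There are $\binom{p-1}{s}=(1-o(1))\binom ps$ sets $S$. Therefore, the cores of size $p-s$ contribute at least $(\varphi_p(h/q)-o(1))\tau_s$. All these estimates are uniform in $i$ and in typical $s$, so~\eqref{e-claim} follows from~\eqref{e-mass}.
\end{proof}

On the logarithmic scale, the formula extends to the whole range $p=o(n)$.

\begin{proposition}
If $d=n-1\geq6p$, then $\log c(p,d)$, $\log T(p,d)$ and $\log M(p,n)$ are all equal to
\[
p\log\frac dp+(e-1)\frac{p^2}{d}+O\Big(\frac{p^3}{d^2}+\log n\Big)\enspace.
\]
\end{proposition}

\begin{proof}
We have $c(p,d)\leq T(p,d)\leq\sum_s\tau_s$ and $c(p,d)\leq M(p,n)\leq2n+n\,c(p,d)$. By Lemma~\ref{lem-weights}, it only remains to bound $c(p,d)$ from below.

Choose $d$ orders in which each row comes first $\floor{d/p}$ or $\ceil{d/p}$ times. Arrange the other rows of each order uniformly at random, independently for different orders. Every set of rows is then a core. Let $s:=\floor{e\lambda}\leq p/2$, and let $R$ be a set of $m=p-s$ rows. At most $s\ceil{d/p}=O(p)$ orders start outside $R$, and their winners in $R$ are independent and uniform. Hence,
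\[
\E\sum_{a\in R}\big(w_a(R)-d/m\big)^2=O(p)\enspace.
\]
Apply~\eqref{e-taylor} to the numbers $w_a(R)-1\geq\floor{d/p}-1$. With Jensen's inequality, this gives
\[
\E\prod_{a\in R}\big(w_a(R)-1\big)\geq y_m^m\exp\big(-O(p^3/d^2)\big)\enspace.
\]
Summing over $R$, we get $c(p,d)\geq\tau_s\exp(-O(p^3/d^2))$. We conclude by Lemma~\ref{lem-weights}, since $s^2/p=O(p^3/d^2)$ and $P_{e\lambda}(s)=\Omega((1+\lambda)^{-1/2})$.
\end{proof}

\begin{remark}
Theorem~\ref{th-polar} is asymptotic, and we do not claim that star matrices attain $M(p,n)$ exactly. When $p$ is proportional to $n$, the exponential growth rate of $M(p,n)$ is not determined by our results. By Theorem~\ref{th-formula}, finding it is a load balancing problem for families of permutations.
\end{remark}

\begin{thebibliography}{BCFM00}

\bibitem[Agn97]{Agn97}
G.~Agnarsson.
The number of outside corners of monomial ideals.
\emph{J. Pure Appl. Algebra}, 117/118:3--21, 1997.

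\bibitem[AFT99]{AFT99}
G.~Agnarsson, S.~Felsner, and W.~T. Trotter.
The maximum number of edges in a graph of bounded dimension, with applications to ring theory.
\emph{Discrete Math.}, 201:5--19, 1999.

\bibitem[AGG13]{AGG13}
X.~Allamigeon, S.~Gaubert, and \'E.~Goubault.
Computing the vertices of tropical polyhedra using directed hypergraphs.
\emph{Discrete Comput. Geom.}, 49:247--279, 2013.

\bibitem[AGK11a]{AGK11a}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
The number of extreme points of tropical polyhedra.
\emph{J. Combin. Theory Ser. A}, 118:162--189, 2011.

\bibitem[AGK11b]{AGK11b}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
Tropical polar cones, hypergraph transversals, and mean payoff games.
\emph{Linear Algebra Appl.}, 435:1549--1574, 2011. arXiv:1004.2778.

\bibitem[Alo09]{Alo09}
N.~Alon.
Perturbed identity matrices have high rank: proof and applications.
\emph{Combin. Probab. Comput.}, 18:3--15, 2009.

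\bibitem[BPS98]{BPS98}
D.~Bayer, I.~Peeva, and B.~Sturmfels.
Monomial resolutions.
\emph{Math. Res. Lett.}, 5:31--46, 1998. Statements are numbered as in arXiv:alg-geom/9610012.

\bibitem[BCFM00]{BCFM00}
A.~Z. Broder, M.~Charikar, A.~M. Frieze, and M.~Mitzenmacher.
Min-wise independent permutations.
\emph{J. Comput. System Sci.}, 60:630--659, 2000.

\bibitem[Fal78]{Fal78}
J.-C. Falmagne.
A representation theorem for finite random scale systems.
\emph{J. Math. Psych.}, 18:52--72, 1978.

\bibitem[FN19]{FN19}
J.~A. Fill and D.~Q. Naiman.
Generating Pareto records.
arXiv:1901.05621, 2019.

\bibitem[Fio04]{Fio04}
S.~Fiorini.
A short proof of a theorem of Falmagne.
\emph{J. Math. Psych.}, 48:80--82, 2004.

\bibitem[HM99]{HM99}
S.~Ho\c{s}ten and W.~D. Morris, Jr.
The order dimension of the complete graph.
\emph{Discrete Math.}, 201:133--139, 1999.

\bibitem[JL20]{JL20}
M.~Joswig and G.~Loho.
Monomial tropical cones for multicriteria optimization.
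\emph{SIAM J. Discrete Math.}, 34:1172--1191, 2020.

\bibitem[KRSV08]{KRSV08}
H.~Kaplan, N.~Rubin, M.~Sharir, and E.~Verbin.
Efficient colored orthogonal range counting.
\emph{SIAM J. Comput.}, 38:982--1011, 2008.

\bibitem[MS03]{MS03}
J.~Matou\v{s}ek and M.~Stojakovi\'c.
On restricted min-wise independence of permutations.
\emph{Random Structures Algorithms}, 23:397--408, 2003.

\bibitem[McM70]{McM70}
P.~McMullen.
The maximum numbers of faces of a convex polytope.
\emph{Mathematika}, 17:179--184, 1970.

\bibitem[Sca73]{Sca73}
H.~Scarf.
\emph{The Computation of Economic Equilibria}.
Yale University Press, 1973.

\bibitem[TIS00]{TIS00}
Y.~Takei, T.~Itoh, and T.~Shinozaki.
Constructing an optimal family of min-wise independent permutations.
\emph{IEICE Trans. Fundamentals}, E83-A:747--755, 2000.

\end{thebibliography}
\end{document}
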